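\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\law}{\stackrel{{\rm law}}{=}}
\newcommand{\claw}{\stackrel{{\rm law}}{\longrightarrow}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vs}{\varsigma}

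\begin{document}

\begin{center}
{\large \bf Necessary and sufficient conditions for convergence\\
of processes pieced together from excursions}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Convergence in law of processes pieced together from excursions is characterized in terms of their excursion measures, both jointly with the local times and without them. A criterion for tightness is given and all possible limits are identified. The results are applied to characterize homogenization of jumping-in extensions of the Brownian motion on the Sierpi\'nski gasket. Two conjectures of Yano on this process are disproved, and the conjectured limit theorem is established with corrected constants.
\end{abstract}

\section{Introduction}

It\^o's theory \cite{Ito} builds a process $X$, its local time $L$ at $0$ and the inverse local time $\eta$ from an excursion measure $\vn$ and a stagnancy rate $\vs$. Yano \cite[Theorem 2.5]{Y} proved that $(X_n,L_n,\eta_n)$ converges in law to $(X_\infty,L_\infty,\eta_\infty)$ under three assumptions. The measures $\vn_n$ are images of one measure under mappings which converge a.e.\ in a dominated manner; the limiting excursions return to $0$ continuously; and $\vs_n\to\vs_\infty$. None of the three is necessary.

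The purpose of this paper is to find the exact conditions. We define a convergence of pairs $(\vn,\vs)$, modelled on that of the characteristics of subordinators, and prove (Theorem \ref{joint}) that
\begin{align}
(\vn_n,\vs_n)\to(\vn_\infty,\vs_\infty)
\quad\text{if and only if}\quad
(X_n,L_n,\eta_n)\claw(X_\infty,L_\infty,\eta_\infty).
\label{eq:iff}
\end{align}
Nothing is assumed beyond the conditions under which the processes are constructed in \cite{Y}.

This does not yet tell us when $X_n\claw X_\infty$. The zeros of $X_n$ may be much sparser than those of $X_\infty$, and in fact every $X_\infty$ is the limit of a sequence for which the left side of \eqref{eq:iff} fails under every normalization. To treat the processes alone, we replace excursions by {\em blocks}, which may visit $0$ during their lifetime and may live forever. We then obtain:
\begin{itemize}
\item a necessary and sufficient condition for tightness of $\{X_n\}$, and the class of all limit processes (Theorem \ref{tight});
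\item a necessary and sufficient condition, in terms of integrals with respect to $\vn_n$, for convergence of $X_n$ to an arbitrary given process (Theorem \ref{alone});
\item an exact account of the discrepancy with \eqref{eq:iff}: $X_n\claw X_\infty$ if and only if the normalized pairs approach the multiples of the laws of $X_\infty$ stopped at a randomized inverse local time (Theorem \ref{stopped}).
\end{itemize}

We apply these theorems to the Brownian motion on the Sierpi\'nski gasket, for which homogenization in the jumping-in vanishing case was left as a conjecture in \cite{Y}. We characterize convergence of jumping-in extensions and deduce that homogenization does take place. However, a jump to $x$ contributes to the limit the value $h(x)$ of a harmonic function, and not the conjectured weight $1/\vn(T_x<T_0)$.

Let us comment on related work. The approach of \cite{Y} grew out of \cite{Y08}. The other work closest to ours is Lambert--Simatos \cite{LS}. Their main theorem derives $X_n\claw X_\infty$ from tightness and the convergence of the first $\eps$-big excursion together with its starting time, length and size. They also give sufficient conditions for these hypotheses, including tightness, and discuss concatenations of i.i.d.\ paths which are not excursions. We borrow from them the device of erasing small excursions. The sufficiency in \eqref{eq:iff} is close in spirit to \cite{LS} and \cite{Y}; our main contributions are the converse and the three theorems on the processes alone. Mijatovi\'c--Uribe Bravo \cite{MU} deduce convergence of the local times of discrete-time regenerative processes from that of the processes and of the endpoints of their excursions. For limits of locally perturbed random walks, see the survey \cite{P}.

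The paper is arranged as follows. The general limit theorems are stated in Section \ref{sec:glt} and the homogenization theorems in Section \ref{sec:hom}. Section \ref{sec:ex} contains examples and the comparison with \cite{Y}. The proofs occupy Sections \ref{sec:prglt} and \ref{sec:prhom}.

\section{General limit theorems}\label{sec:glt}

\subsection{Notations about blocks}

Let $D$ be the space of c\`adl\`ag paths $[0,\infty)\to\bR^d$ with the Skorokhod $J_1$ topology, and let $D_0=\{x\in D:x(0)=0\}$. Put $\|x\|=\sup_t|x(t)|$. We use the metric of \cite[Section 3.5]{EK}. In it, the distance of $x$ and $y$ is at most $\|x-y\|$, and is at most $\e^{-t}$ if $x=y$ on $[0,t)$. We write
\begin{align*}
T_z(x)=\inf\{t>0:x(t)=z\},\qquad U_\eps(x)=\inf\{t\ge0:|x(t)|>\eps\},
\end{align*}
and define the shift and the delay by
\begin{align*}
(\theta_ax)(t)=x(a+t),\qquad (S_ax)(t)=x(t-a)1_{\{t\ge a\}},\qquad S_\infty x=0 .
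\end{align*}
The integral of $F$ over $A$ with respect to $\nu$ is written $\nu[F;A]$.

A {\em block} is a pair $b=(w,\zeta)\in D\times[0,\infty]$ such that $w=0$ on $[\zeta,\infty)$. On the set $\cE$ of blocks we use the topology in which
\begin{align}
(w_n,\zeta_n)\to(w,\zeta)\quad\text{means}\quad
S_1w_n\to S_1w\ \text{in $D$ and}\ \zeta_n\to\zeta\ \text{in $[0,\infty]$}.
\end{align}
The delay allows an initial jump of $w$ to be approximated by jumps at small positive times. The map $(w,\zeta)\mapsto(S_1w,\zeta)$ has closed range in $D\times[0,\infty]$, so $\cE$ is Polish. The only block with $\zeta=0$ is $o=(0,0)$. The {\em size}
\begin{align*}
s(b)=1\wedge(\|w\|\vee\zeta)
\end{align*}
is continuous, and the sets $\{s<r\}$ form a base of neighborhoods of $o$. For $x\in D$, the path $b\oplus x=w+S_\zeta x$ is $b$ followed by $x$. We call $b$ an {\em excursion} if $0<\zeta=T_0(w)<\infty$, and then identify it with $w$.

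\subsection{The process pieced together from blocks}

By a {\em pair} $(\vn,\vs)$ we mean a Borel measure $\vn$ on $\cE$ with $\vn(\{o\})=0$ and a constant $\vs\ge0$. We call it an {\em excursion pair} if it satisfies the standing conditions of \cite{Y}:
\begin{description}
\item[(N0)] $\vn$-a.e.\ block is an excursion;
\item[(N1)] $\vn[\zeta\wedge1]<\infty$;
\item[(N2)] $\vs>0$ or $\vn(\cE)=\infty$;
\item[(N3)] $\vn(\|w\|\ge r)<\infty$ for every $r>0$.
\end{description}
More generally, we call it {\em admissible} if it satisfies {\bf (N1)}, {\bf (N3)} and
\begin{description}
\item[(N2)$'$] either {\bf (N2)} holds, or $\vn\ne0$ and $w(0)=0$, $\vn$-a.e.
\end{description}
For an admissible pair, let $p=(p^{(l)})$, $p^{(l)}=(w^{(l)},\zeta^{(l)})$, be a Poisson point process with characteristic measure $\vn$. Set
\begin{align}
\eta(l)=\vs l+\sum_{u\le l}\zeta^{(u)},\qquad
L(t)=\inf\{l:\eta(l)>t\},\qquad
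X=\sum_lS_{\eta(l-)}w^{(l)}.
\end{align}
The terms of the last sum live on disjoint time intervals, and $X\in D_0$ a.s.\ (Lemma \ref{piece}). We say that the pair {\em generates} $X$. For excursion pairs this is the construction of \cite{Y}. The process $\eta$ is a possibly killed subordinator with Laplace exponent
\begin{align}
\psi(\lambda)=\lambda\vs+\vn[1-\e^{-\lambda\zeta}],\qquad\lambda>0 .
\end{align}
Multiplying a pair by a positive constant does not change the law of $X$. We call $(\vn,\vs)/\psi(1)$ the {\em normalized} pair. The objects attached to $(\vn_n,\vs_n)$ are denoted by $X_n,L_n,\eta_n,\psi_n$.

\subsection{Convergence with local times}

\begin{Def}\label{def}
We write $(\vn_n,\vs_n)\to(\vn,\vs)$ if the following hold:
\begin{description}
\item[(V1)] $\vn_n[F]\to\vn[F]$ for every bounded continuous $F$ on $\cE$ which vanishes on $\{s\le r\}$ for some $r>0$;
\item[(V2)] $\vs_n+\vn_n[1-\e^{-\zeta}]\to\vs+\vn[1-\e^{-\zeta}]$.
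\end{description}
\end{Def}

Condition {\bf (V1)} is the $M_0$-convergence of Hult--Lindskog \cite{HL}. It implies weak convergence of the restrictions to $\{s>r\}$ whenever $\vn(s=r)=0$. Limits are unique. Under {\bf (V1)} and {\bf (V2)}, the finite measures $\vs_n\delta_0(\d t)+(1-\e^{-t})\vn_n(\zeta\in\d t)$ converge weakly on $[0,\infty]$, since they converge away from $0$ and their masses converge. Consequently
\begin{align}
\psi_n(\lambda)\to\psi(\lambda)\quad\text{for all $\lambda>0$}.
\label{eq:psi}
\end{align}

\begin{Thm}\label{joint}
For excursion pairs $(\vn_n,\vs_n)$, $n\in\bN\cup\{\infty\}$, the following are equivalent:
\begin{enumerate}
\item $(\vn_n,\vs_n)\to(\vn_\infty,\vs_\infty)$;
\item $(X_n,L_n,\eta_n)\claw(X_\infty,L_\infty,\eta_\infty)$ in the product of the Skorokhod spaces;
\item $(X_n,L_n)\claw(X_\infty,L_\infty)$.
\end{enumerate}
\end{Thm}

\subsection{Convergence without local times}

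\begin{Thm}\label{tight}
For admissible pairs $(\vn_n,\vs_n)$, $n\in\bN$, the following are equivalent:
\begin{enumerate}
\item $\{X_n\}$ is tight in $D$;
\item the following two conditions hold:
\begin{description}
\item[(T1)] for each $\delta>0$ there is a compact $C\subset\cE$ such that $\vn_n(\cE\setminus C)\le\delta\psi_n(1)$ for all $n$;
\item[(T2)] $\displaystyle\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac{\vn_n(U_a(w)<\delta)}{\psi_n(1/\delta)}=0$ for each $a>0$;
\end{description}
\item every subsequence of the normalized pairs has a further subsequence converging to an admissible pair.
\end{enumerate}
Moreover, the limits in law of processes generated by excursion pairs are exactly the processes generated by admissible pairs.
\end{Thm}

Now let $Y$ be any process with paths in $D_0$. For $\eps,\lambda>0$ and $f\in C_b(D)$, put
\begin{align}
F(x)=\e^{-\lambda U_\eps(x)}f(\theta_{U_\eps(x)}x)1_{\{U_\eps(x)<\infty\}},
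\qquad \widehat F(b)=\bE[F(b\oplus Y)].
\label{eq:F}
\end{align}
Thus $\widehat F$ completes a block by a copy of $Y$, which hides the moment at which the block ends. We introduce the following condition:
\begin{description}
\item[(K)$_\eps$] for all $\lambda>0$ and $f\in C_b(D)$,
\begin{align}
\frac{\vn_n[\widehat F;\|w\|>\eps]}
{\lambda\vs_n+\vn_n[1-\e^{-\lambda\zeta};\|w\|\le\eps]+\vn_n(\|w\|>\eps)}
\longrightarrow\bE[F(Y)].
\label{eq:K}
\end{align}
\end{description}
If $Y$ is generated by $(\vn_\infty,\vs_\infty)$, the right side equals the same ratio with $n=\infty$; see \eqref{eq:first} below.

\begin{Thm}\label{alone}
For admissible pairs $(\vn_n,\vs_n)$, $n\in\bN$, and any process $Y$ with paths in $D_0$, the following are equivalent:
\begin{enumerate}
\item $X_n\claw Y$ in $D$;
\item {\bf (K)$_\eps$} holds for Lebesgue-a.e.\ $\eps>0$;
\item {\bf (K)$_\eps$} holds for all $\eps$ in some sequence tending to $0$.
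\end{enumerate}
\end{Thm}

Note that tightness is not assumed in (ii) or (iii).

Finally, fix an excursion pair $(\vn,\vs)$. A {\em randomized stopping time} is a $[0,\infty]$-valued stopping time $\tau$ of some filtration, on some probability space, with respect to which $p$ is a Poisson point process. With $\eta(\infty)=\infty$, put
\begin{align}
B_\tau=\big(X1_{[0,\eta(\tau))},\eta(\tau)\big)\in\cE .
\label{eq:B}
\end{align}
A {\em stopped pair} is a pair $(\vm,0)$ in which $\vm\ne0$ is a multiple of the law of some $B_\tau$, restricted to $\cE\setminus\{o\}$. Stopped pairs are admissible. Let $\cS(\vn,\vs)$ be the set of admissible pairs which are limits of stopped pairs.

\begin{Thm}\label{stopped}
Let $X$ be generated by an excursion pair $(\vn,\vs)$. An admissible pair generates a process with the law of $X$ if and only if it belongs to $\cS(\vn,\vs)$. For admissible pairs $(\vn_n,\vs_n)$, one has $X_n\claw X$ if and only if every subsequence of the normalized pairs has a further subsequence converging to an element of $\cS(\vn,\vs)$.
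\end{Thm}

\section{Homogenization theorems on the Sierpi\'nski gasket}\label{sec:hom}

\subsection{Jumping-in extensions}

Let $G=G_+\cup G_-$ be the two-sided unbounded gasket. Here $G_+$ is the union of the gaskets with corners $0,2^ka_1,2^ka_2$, $k\in\bZ$, where $a_1=(1,0)$ and $a_2=(1/2,\sqrt3/2)$, and $G_-$ is its mirror image in the vertical axis. Let $\Delta_k$ be the union of the two gaskets of side $2^k$ at the origin. Let $\tau_k$ be the entrance time into the set of the four outer corners of $\Delta_k$. Put $q=5/3$ and $(\Psi w)(t)=w(5t)/2$.

We use the following properties of the Brownian motion $(\bP_x)_{x\in G}$ of Barlow--Perkins \cite{BP}.
\begin{description}
\item[(F1)] It is a diffusion, invariant under the mirror symmetry, and $\bP_x\circ\Psi^{-1}=\bP_{x/2}$. Every point is regular for itself and is hit a.s.
\item[(F2)] Its successive visits to distinct vertices of the gasket graph of mesh $2^k$ form a simple random walk on that graph.
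\item[(F3)] The mean exit time from $\Delta_0$ is bounded in the starting point. For $a>0$, $\sup_x\bP_x(\sup_{u\le t}|w(u)-x|>a)\to0$ as $t\to0$. As $y\to x$, $T_x\to0$ in $\bP_y$-probability.
\end{description}
The last assertion comes from the continuity of the resolvent density. Let $\bP^0_x$ be the law of the process stopped at $0$. As in \cite[Sections 3 and 4.3]{Y}, the excursion measure is $\vn_++\vn_-$. The measures $\vn_\pm$ are mirror images of each other, are carried by continuous excursions in $G_\pm$ starting at $0$, are strong Markov with respect to $(\bP^0_x)$, and satisfy $\vn_\pm\circ\Psi^{-1}=q^{-1}\vn_\pm$. We normalize the local time so that $\vn_\pm(\tau_0<\infty)=1$.

Define $h(0)=0$ and
\begin{align}
h(x)=q^k\,\bP^0_x(\tau_k<\infty)\quad\text{for $x\in\Delta_k\setminus\{0\}$}.
\label{eq:h}
\end{align}
We shall see that this does not depend on $k$, and that $h(x)$ is comparable to $|x|^{\log q/\log2}$.

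For $\rho=(\rho_+,\rho_-)\in[0,\infty)^2$ and a measure $j$ on $G\setminus\{0\}$, put
\begin{align*}
\vn_{\rho,j}=\rho_+\vn_++\rho_-\vn_-+\int j(\d x)\bP^0_x .
\end{align*}
We call $(\rho,j,\vs)$ a {\em triplet} if $(\vn_{\rho,j},\vs)$ is an excursion pair. The process $X_{\rho,j,\vs}$ which it generates is a {\em jumping-in extension}. Let $\widehat G$ be the disjoint union of $G_+$ and $G_-$, with two origins $0_+$ and $0_-$. On $\widehat G$ we define
\begin{align}
\mu_{\rho,j}=\rho_+\delta_{0_+}+\rho_-\delta_{0_-}+(h\wedge1)\,j .
\end{align}
For a triplet this measure is finite (Section \ref{sec:prhom}).

\begin{Thm}\label{ext}
Let $(\rho_n,j_n,\vs_n)$, $n\in\bN\cup\{\infty\}$, be triplets and put $\mu_n=\mu_{\rho_n,j_n}$.
\begin{enumerate}
\item $(X_n,L_n,\eta_n)\claw(X_\infty,L_\infty,\eta_\infty)$ if and only if $\mu_n\to\mu_\infty$ weakly and $\vs_n\to\vs_\infty$.
\item $X_n\claw X_\infty$ if and only if there are $c_n>0$ such that $c_n\mu_n\to\mu_\infty$ weakly and $c_n\vs_n\to\vs_\infty$.
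\end{enumerate}
\end{Thm}

\subsection{Homogenization}

Fix a triplet $(\rho,j,\vs)$ with $(\rho,j)\ne0$, and rescale its processes by
\begin{align*}
X^{(n)}(t)=2^{-n}X(5^nt),\quad L^{(n)}(t)=q^{-n}L(5^nt),\quad \eta^{(n)}(l)=5^{-n}\eta(q^nl).
\end{align*}
Define a measure on $\widehat G$ by
\begin{align}
\mu^{(n)}=\rho_+\delta_{0_+}+\rho_-\delta_{0_-}+\int j(\d x)\,(h(x)\wedge q^n)\,\delta_{2^{-n}x}.
\label{eq:mun}
\end{align}
Its masses on the two halves are $H_n^\pm=\rho_\pm+j[h\wedge q^n;G_\pm]$. Put $H_n=H_n^++H_n^-$.

\begin{Thm}\label{hom}
The following assertions hold.
\begin{enumerate}
\item For a triplet $(\rho^*,j^*,\vs^*)$, one has $X^{(n)}\claw X_{\rho^*,j^*,\vs^*}$ if and only if $\vs^*=0$ and $\mu^{(n)}/H_n$ converges weakly to a multiple of $\mu_{\rho^*,j^*}$.
\item For $\rho^*\ne0$, one has $X^{(n)}\claw X_{\rho^*,0,0}$ if and only if
\begin{align*}
\frac{H_{n+1}}{H_n}\to1\quad\text{and}\quad\frac{H_n^+}{H_n}\to\frac{\rho^*_+}{\rho^*_++\rho^*_-}.
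\end{align*}
\item $(X^{(n)},L^{(n)},\eta^{(n)})$ converges in law to the processes attached to some triplet if and only if $j[h]<\infty$. That triplet is then $(\rho^*,0,0)$, where
\begin{align}
\rho^*_\pm=\rho_\pm+\int_{G_\pm\setminus\{0\}}h(x)\,j(\d x).
\label{eq:rho}
\end{align}
\end{enumerate}
\end{Thm}

Put $\sigma(x)=\vn_\pm(T_x<T_0)$ for $x\in G_\pm\setminus\{0\}$. Conjecture 4.8 of \cite{Y} states that $T_{x_n}\to0$ for a.e.\ excursion whenever $x_n\to0$. Conjecture 4.9 of \cite{Y} asserts the convergence in (iii) when $j[1/\sigma]<\infty$, with $1/\sigma$ in place of $h$ in \eqref{eq:rho}.

\begin{Cor}\label{conj}
Both conjectures are false. The first fails even under $\vn_+$ with $x_n\in G_+$. On the other hand $h\le1/\sigma$, so the hypothesis of the second implies the convergence in Theorem \ref{hom}\,{\rm (iii)} with the constants \eqref{eq:rho}.
\end{Cor}

\section{Examples}\label{sec:ex}

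\subsection{Yano's theorem}

The convergence of excursion measures in \cite{Y} means that $\vn_n$ is, outside $o$, the image of one measure $\nu$ under a mapping $\Phi_n$ into $D$, with the following properties: $\Phi_n\to\Phi_\infty$ and $T_0(\Phi_n)\to T_0(\Phi_\infty)$ a.e.; $\|\Phi_n\|\to\|\Phi_\infty\|$ almost uniformly; and $\nu[1\wedge\sup_{n\ge N}T_0(\Phi_n)]<\infty$ for some $N$. For $r>0$ and large $n$, the sets $\{s(\Phi_n)>r\}$ then lie in one set of finite measure. Dominated convergence gives {\bf (V1)}, and gives {\bf (V2)} if $\vs_n\to\vs_\infty$. So Theorem \ref{joint} contains \cite[Theorem 2.5]{Y}, and the assumption of continuous return to $0$ can be dropped there.

For an example outside that theorem, let $d=1$ and $n\ge2$, and put
\begin{align*}
v_n=n^{-1}1_{[0,1/n)},\qquad w_n=v_n+1_{[1/n,1)},\qquad w=1_{[0,1)} .
\end{align*}
Then $(n\delta_{v_n}+\delta_{w_n},1/n)\to(\delta_w,1)$, so the triples converge. Yet all three assumptions of \cite{Y} fail: $w$ is not a limit in $D$ of the paths $v_n$ or $w_n$, it returns to $0$ by a jump, and the stagnancy rates have the wrong limit.

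\subsection{Processes which miss zeros of the limit}

Let $(\vn,\vs)$ be any excursion pair and let $\vm$ be the law of $B_\tau$ for $\tau\equiv1$. By Lemma \ref{dense} below, some excursion pairs $(\vn_n,\vs_n)$ converge to $(\vm,0)$. Theorem \ref{stopped} gives $X_n\claw X$. If $c_n(\vn_n,\vs_n)\to(\vn,\vs)$ for some constants $c_n$, then $(\vn,\vs)$ would be a multiple of $(\vm,0)$, contrary to {\bf (N2)}. Hence the local time cannot be omitted from \eqref{eq:iff}, whatever the limit. A random walk which misses the zeros of its limit appears in the introduction of \cite{MU}.

\subsection{Extensions of one minimal process}

Let $(\vn_n,\vs_n)$, $n\in\bN\cup\{\infty\}$, be the excursion pairs of extensions of one Hunt process stopped at $0$, with a closed state space. Suppose that the laws $\bP_x$ of the extension with index $\infty$ are weakly continuous in $x$, and take $Y=X_\infty$. By the strong Markov property, the numerator in \eqref{eq:K} is
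\begin{align*}
\vn_n\big[\e^{-\lambda U_\eps}g(w(U_\eps));U_\eps<\infty\big],\qquad g(x)=\bP_x[f].
\end{align*}
So $X_n\claw X_\infty$ if and only if, for a.e.\ $\eps$, all $\lambda>0$ and all bounded continuous $g$, the ratios with these numerators converge to their values for $n=\infty$. (The necessity for all $g$ follows from Lemma \ref{pass} and \eqref{eq:first}.) Only the exit time and the exit position from small balls matter.

\section{Proof of the general limit theorems}\label{sec:prglt}

\subsection{Lemmas on paths}

We use two standard facts for $x_n\to x$ and $y_n\to y$ in $D$.
\begin{description}
\item[(J1)] If $x$ and $y$ have no common jump time, then $x_n+y_n\to x+y$; see \cite[Theorem 4.1]{W}.
\item[(J2)] If $t_n\to t<\infty$ and $x_n(t_n)\to x(t)$, then $\theta_{t_n}x_n\to\theta_tx$; this follows from \cite[Proposition 3.6.5]{EK}.
\end{description}

\begin{Lem}\label{delay}
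If $a_n\to a\in(0,\infty)$, then $S_{a_n}w_n\to S_aw$ is equivalent to $S_1w_n\to S_1w$. The latter also implies the former if $a=\infty$, or if $a=0$ and $w(0)=0$.
\end{Lem}

\begin{proof}
For $a\in(0,\infty)$ we have $S_aw=(S_1w)\circ I_a$, where $I_a$ maps $[0,a]$ linearly onto $[0,1]$ and has slope one afterwards. Both $I_a$ and $I_a^{-1}$ are continuous in $a$ for the uniform distance. This gives the equivalence. The case $a=\infty$ is trivial. If $a=0$ and $w(0)=0$, then $S_{1+a_n}w_n\to S_1w$, which is continuous at $1$. Apply $\theta_1$ and {\bf (J2)}.
\end{proof}

Call $t\in[0,\infty]$ a {\em contact time} of $x\in D_0$ if $t=\infty$, $x(t)=0$ or $x(t-)=0$. For $g<\infty$ and $g\le g'\le\infty$, define the block
\begin{align*}
[x;g,g']=\big(\theta_g(x1_{[g,g')}),\,g'-g\big).
\end{align*}

\begin{Lem}\label{cut}
Let $x_n\to x$ in $D_0$. Let $g_n\le g_n'$ be contact times of $x_n$ with $g_n\to g<\infty$ and $g_n'\to g'\le\infty$. Then $[x_n;g_n,g_n']\to[x;g,g']$ in $\cE$.
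\end{Lem}

\begin{proof}
By Lemma \ref{delay} with $a_n=1+g_n$, it suffices to show that $x_n1_{[g_n,g_n')}\to x1_{[g,g')}$ in $D$. After time changes we may assume that $x_n\to x$ locally uniformly. We claim that $x_n1_{[t_n,\infty)}\to x1_{[t,\infty)}$ locally uniformly whenever $t_n\to t$ and $t_n$ is a contact time of $x_n$.

This is clear if $t=\infty$. Otherwise we must show that the supremum of $|x|$ over $[t_n\wedge t,t_n\vee t)$ tends to $0$. Along a subsequence with $t_n<t$, both $x_n(t_n)$ and $x_n(t_n-)$ tend to $x(t-)$, so $x(t-)=0$. Along a subsequence with $t_n>t$, both tend to $x(t)$, so $x(t)=0$. In each case the claim follows. Apply it to $g_n$ and $g'_n$ and subtract.
\end{proof}

\begin{Lem}\label{pass}
Let $Y$ be a random element of $D_0$. For a.e.\ $\eps>0$, the map $U_\eps:D\to[0,\infty]$ and all the functions $F$ in \eqref{eq:F} are a.s.\ continuous at $Y$.
\end{Lem}

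\begin{proof}
Call $\eps$ regular for $x$ if $a\mapsto U_a(x)$ is continuous at $\eps$ and $|x(t-)|\ne\eps$ at every jump time $t$ of $x$. Only countably many $\eps$ are not regular for a given $x$. By Fubini's theorem, a.e.\ $\eps$ is a.s.\ regular for $Y$.

Let $\eps$ be regular for $x$ and let $x_n\to x$. Put $t_n=U_\eps(x_n)$ and $t=U_\eps(x)$. For every small $\delta>0$, all limit points of $t_n$ lie between $U_{\eps-\delta}(x)$ and $U_{\eps+\delta}(x)$. Hence $t_n\to t$. If $t=\infty$, then $F(x_n)\to0=F(x)$.

If $t<\infty$, it suffices by {\bf (J2)} to show $x_n(t_n)\to x(t)$. These values are unaffected by time changes, so assume that $x_n\to x$ locally uniformly. Along $t_n\ge t$ the assertion is clear. Along $t_n<t$ we have $x_n(t_n)\to x(t-)$ and $|x_n(t_n)|\ge\eps$. Thus $|x(t-)|=\eps$, and $x(t-)=x(t)$ by regularity.
\end{proof}

\subsection{Piecing and its continuity}

For $0<r<1$, let $X^r$ be the sum defining $X$ restricted to the blocks of size greater than $r$.

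\begin{Lem}\label{piece}
Let $(\vn,\vs)$ be admissible.
\begin{enumerate}
\item Almost surely, $X\in D_0$ and $\|X-X^r\|\le r$. Each block $p^{(l)}$ with $\eta(l-)<\infty$ equals $[X;\eta(l-),\eta(l)]$, and both endpoints are contact times.
\item Let $0<\vn(A)<\infty$, let $l_A$ be the first $l$ with $p^{(l)}\in A$, and put $g_A=\eta(l_A-)$. For bounded measurable $F$,
\begin{align}
\bE\big[\e^{-\lambda g_A}F(p^{(l_A)})\big]
=\frac{\vn[F;A]}{\lambda\vs+\vn[1-\e^{-\lambda\zeta};A^c]+\vn(A)} .
\label{eq:first}
\end{align}
In particular,
\begin{align}
\frac{\vn(A)}{\psi(\lambda)+\vn(A)}\le\bP(g_A\le t)+\e^{-\lambda t}\quad\text{for all $t>0$}.
\label{eq:first2}
\end{align}
\item Two excursion pairs which generate the same law of $X$ are proportional.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We have $\vn(s>r)<\infty$ and $\eta(l)\to\infty$, so the sum $X^r$ is locally finite. The bound is clear, and so $X$ is c\`adl\`ag. Under {\bf (N2)}, $\eta$ increases strictly while it is finite. Then neither $0$ nor $\eta(l)$ lies in an interval $[\eta(u-),\eta(u))$, so $X$ vanishes at these times. Also $X^r$ vanishes just before $\eta(l-)$ for every $r$, so the left limit of $X$ there is $0$. If {\bf (N2)} fails, then $0$ and every finite endpoint are starting times of blocks, and $X$ vanishes there by {\bf (N2)$'$}.

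(ii) The variable $l_A$ is exponential with rate $\vn(A)$, the block $p^{(l_A)}$ has law $\vn(\cdot\,|A)$, and these two and the points outside $A$ are independent.

(iii) For an excursion pair, the blocks are the pieces of $X$ on the components of $\{X\ne0\}$. Hence the law of $X$ determines whether $\vn=0$, a trivial case, and otherwise determines $\vn(\cdot\,|s>r)$ for small $r$. So it determines $\vn$ up to a factor. Once the factor is fixed, \eqref{eq:first} with $A=\{s>r\}$ and $F=1$ determines $\vs$.
\end{proof}

\begin{Prop}\label{cont}
Suppose that $(\vn_n,\vs_n)\to(\vn,\vs)$ and that all pairs are admissible. Then $X_n\claw X$. If all pairs satisfy {\bf (N2)} and have $\zeta<\infty$ a.e., then $(X_n,L_n,\eta_n)\claw(X,L,\eta)$.
\end{Prop}

\begin{proof}
Fix $r\in(0,1)$ with $\vn(s=r)=0$. Such $r$ can be taken arbitrarily small. By Lemma \ref{piece}\,(i) and \cite[Theorem 3.2]{B}, it suffices to prove the assertions with $X_n^r,X^r$ in place of $X_n,X$.

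Enumerate the points of size greater than $r$ as $(l_{n,k},w_{n,k},\zeta_{n,k})$, $k\ge1$, in order of local time. Let $\eta_n^r$ be the subordinator formed by the drift and the remaining points; it is independent of this sequence. By \eqref{eq:psi} and {\bf (V1)}, its Laplace exponent converges to that of $\eta^r$. Hence $\eta_n^r\claw\eta^r$ in the Skorokhod space \cite[Corollary VII.3.6]{JS}.

If $\vn(s>r)=0$, then $\eta^r=\eta$ is unbounded, and both $l_{n,1}$ and $\eta_n^r(l_{n,1})$ tend to $\infty$ in probability. So $X_n^r\to0=X^r$ in probability and $\eta_n\claw\eta$.

Suppose $\vn(s>r)>0$. By {\bf (V1)} the enumerated sequences converge in law. By Skorokhod's representation, assume that they and $\eta_n^r$ converge a.s. By independence, $\eta^r$ is a.s.\ continuous at each $l_k$. Hence the starting times satisfy
\begin{align*}
g_{n,k}:=\eta_n^r(l_{n,k})+\sum_{i<k}\zeta_{n,i}\longrightarrow
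g_k:=\eta^r(l_k)+\sum_{i<k}\zeta_i\quad\text{in $[0,\infty]$}.
\end{align*}
By {\bf (N2)$'$}, either $g_k>0$ or $w_k(0)=0$. So $S_{g_{n,k}}w_{n,k}\to S_{g_k}w_k$ by Lemma \ref{delay}.

The limits have no common jump times. Indeed, under {\bf (N2)} their jumps lie in the disjoint sets $[g_k,g_k+\zeta_k]\cap[0,\infty)$, and otherwise in the disjoint intervals $(g_k,g_k+\zeta_k]$. By {\bf (J1)}, the sums over $k<K$ converge for each $K$. They agree with $X_n^r$ on $[0,g_{n,K})$, and $g_K\to\infty$ as $K\to\infty$. Thus $X_n^r\to X^r$. If the lifetimes are finite, {\bf (J1)} also gives
\begin{align*}
\eta_n=\eta^r_n+\sum_k\zeta_{n,k}1_{[l_{n,k},\infty)}\to\eta .
\end{align*}

Finally, under the additional assumptions $\eta$ is strictly increasing and unbounded. Then $\eta_n\to\eta$ implies $L_n\to L$ pointwise, and hence locally uniformly because $L$ is continuous and the $L_n$ are monotone.
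\end{proof}

\begin{Lem}\label{dense}
Every admissible pair $(\vm,\vs)$ is a limit of excursion pairs.
\end{Lem}

\begin{proof}
Excursions are dense in $\cE$: truncate an infinite lifetime, and approximate the path uniformly on $[0,\zeta)$ by a step function with non-zero values. Choose a metric on $\cE$ for which $s$ and $\e^{-\zeta}$ are $1$-Lipschitz. By separability there is a Borel map $\pi_n$ from $\cE$ to the excursions which moves each block by at most $n^{-1}(1+\vm(s>1/n))^{-1}$. Let $\vn_n$ be the image under $\pi_n$ of $\vm$ restricted to $\{s>1/n\}$, and put $\vs_n=\vs+1/n$. These are excursion pairs, and {\bf (V2)} is immediate. If $F$ vanishes on $\{s\le r\}$, then $F\circ\pi_n$ vanishes on $\{s\le r/2\}$ for large $n$. So {\bf (V1)} follows by dominated convergence.
\end{proof}

\subsection{Tightness and convergence with local times}

\begin{proof}[Proof of Theorem \ref{tight}]
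We may assume $\psi_n(1)=1$ for all $n$.

(i)$\Rightarrow$(ii). Let $0<\delta<1/4$. Choose $t$ with $\e^{-t}\le\delta$ and a compact $K\subset D_0$ with $\bP(X_n\notin K)\le\delta$ for all $n$. Let $C$ be the closure of the set of blocks $[x;g,g']$, where $x\in K$, $g\le t$, and $g\le g'$ are contact times of $x$. By Lemma \ref{cut}, $C$ is compact. Put $A=\{s>r\}\setminus C$. By Lemma \ref{piece}\,(i), $g_A>t$ on $\{X_n\in K\}$. So \eqref{eq:first2} with $\lambda=1$ gives $\vn_n(A)/(1+\vn_n(A))\le2\delta$. Letting $r\downarrow0$, we get $\vn_n(\cE\setminus C)\le4\delta$. This proves {\bf (T1)}.

Next apply \eqref{eq:first2} to $A=\{U_a(w)<\delta\}$, $\lambda=1/\delta$ and $t=\sqrt\delta$:
\begin{align*}
\frac{\vn_n(A)}{\psi_n(1/\delta)+\vn_n(A)}
\le\bP\big(U_a(X_n)\le\sqrt\delta+\delta\big)+\e^{-1/\sqrt\delta}.
\end{align*}
The paths in a compact subset of $D_0$ tend to $0$ uniformly as time tends to $0$. So the right side tends to $0$ with $\delta$, uniformly in $n$. This proves {\bf (T2)}.

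(ii)$\Rightarrow$(iii). If $C$ is compact, so is $C\cap\{s\ge r\}$, and $\zeta$ has a positive lower bound on it. Since $\psi_n(1)=1$, {\bf (T1)} shows that the restrictions of $\vn_n$ to $\{s\ge r\}$ have bounded mass and are tight. Put
\begin{align}
\chi_r=1\wedge(s/r-1)^+ .
\label{eq:chi}
\end{align}
By Prokhorov's theorem and a diagonal argument, any subsequence has a further one along which $\chi_r\vn_n$ converges weakly for each $r=2^{-k}$. The limits are consistent, so they have the form $\chi_r\vn$ for one measure $\vn$ on $\cE\setminus\{o\}$. Then {\bf (V1)} and {\bf (N3)} hold, and $\vn[1-\e^{-\zeta}]\le1$. Putting $\vs=1-\vn[1-\e^{-\zeta}]$, we obtain {\bf (V2)}.

It remains to check {\bf (N2)$'$}. Suppose that {\bf (N2)} fails. Then $\vn\ne0$ and $\psi\le\vn(\cE)<\infty$. The set $\{U_a(w)<\delta\}$ is open in $\cE$, is bounded away from $o$, and contains $\{|w(0)|>a\}$. By {\bf (V1)} and \eqref{eq:psi}, along the subsequence,
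\begin{align*}
\frac{\vn(|w(0)|>a)}{\vn(\cE)}\le\liminf_n\frac{\vn_n(U_a(w)<\delta)}{\psi_n(1/\delta)} .
\end{align*}
By {\bf (T2)} the left side vanishes for every $a>0$.

The implication (iii)$\Rightarrow$(i) follows from Proposition \ref{cont} and Prokhorov's theorem. The last assertion follows from (i)$\Rightarrow$(iii), Proposition \ref{cont} and Lemma \ref{dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
Proposition \ref{cont} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). The value of $L_n$ at an independent exponential time of rate $\lambda$ is exponential with rate $\psi_n(\lambda)$. Hence $\psi_n\to\psi_\infty$ pointwise.

By Theorem \ref{tight}, each subsequence of $(\vn_n,\vs_n)$ has a further one converging to an admissible pair $(\vn,\vs)$. Its exponent is $\psi_\infty$, which is unbounded and vanishes at $0+$. So this pair satisfies {\bf (N2)} and has finite lifetimes. Proposition \ref{cont} gives $(X,L)\law(X_\infty,L_\infty)$. Now $L$ determines $\eta$, and cutting $X$ along the jumps of $\eta$ recovers $p$. Therefore $\vn=\vn_\infty$, and then $\vs=\vs_\infty$. This proves (i).
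\end{proof}

\subsection{Convergence without local times}

Let $\cE_0$ be the set of blocks with $w(0)=0$. For a random element $B$ of $\cE_0$ with $\bP(B\ne o)>0$, let $B^\infty=B^1\oplus B^2\oplus\cdots$ be the concatenation of independent copies of $B$. In an expression $B\oplus Y$, the two factors are taken independent.

\begin{Lem}\label{fix}
Let $Y$ be a random element of $D_0$, and let $B,B_1,B_2,\ldots$ be random blocks as above.
\begin{enumerate}
\item $B^\infty\law Y$ if and only if $B\oplus Y\law Y$.
\item Suppose $\liminf_n\bP(\zeta(B_n)\ge\delta)>0$ for some $\delta>0$. Then $B_n^\infty\claw Y$ if and only if $B_n\oplus Y\claw Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) If $B\oplus Y\law Y$, then $B^1\oplus\cdots\oplus B^k\oplus Y\law Y$ for all $k$. This path agrees with $B^\infty$ before time $\sum_{i\le k}\zeta(B^i)$, which tends to $\infty$. The converse is clear.

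(ii) The map $\oplus:\cE_0\times D_0\to D_0$ is continuous. This follows from Lemma \ref{delay} and {\bf (J1)}, since $w$ jumps only in $(0,\zeta]$ and $S_\zeta x$ only in $(\zeta,\infty)$.

Let $Z_n$ be whichever of $B_n^\infty$ and $B_n\oplus Y$ is assumed to converge. In both cases $B_n=[Z_n;0,\zeta(B_n)]$, and the two endpoints are contact times. Any subsequence has a further one along which $(Z_n,\zeta(B_n))$ converges in law on $D_0\times[0,\infty]$, say to $(Z,T)$. By Lemma \ref{cut}, $B_n\claw B:=[Z;0,T]\in\cE_0$. Moreover $\bP(T\ge\delta)>0$.

By continuity, $B_n\oplus Y\claw B\oplus Y$. Likewise the concatenation of $k$ copies of $B_n$ converges in law jointly with its total length. The limiting length tends to $\infty$ with $k$, so $B_n^\infty\claw B^\infty$. One of the two limits has the law of $Y$. By (i), both do.
\end{proof}

We use the notation \eqref{eq:B} for all admissible pairs. If $\bP(B_\tau\ne o)>0$, the strong Markov property of $p$ gives $B_\tau\oplus X\law X$. Hence
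\begin{align}
B_\tau^\infty\law X .
\label{eq:regen}
\end{align}

\begin{proof}[Proof of Theorem \ref{alone}]
Given $\eps$, let $B_n$ be the block \eqref{eq:B} of $X_n$, where $\tau$ is the first local time of a block with $\|w\|>\eps$, or $\tau=\infty$ if there is none. Put $Z_n=B_n\oplus Y$. Then $X_n\law B_n^\infty$ by \eqref{eq:regen}, and
\begin{align}
\zeta(B_n)\ge U_\eps(X_n)=U_\eps(Z_n).
\label{eq:len}
\end{align}
By \eqref{eq:first} with $A=\{\|w\|>\eps\}$, the left side of \eqref{eq:K} equals $\bE[F(Z_n)]$. Both vanish if $\vn_n(A)=0$. Note also that $U_\eps(Y)>0$ a.s.

(i)$\Rightarrow$(ii). Take $\eps$ as in Lemma \ref{pass}. Then $U_\eps(X_n)\claw U_\eps(Y)$, so by \eqref{eq:len} we may apply Lemma \ref{fix}\,(ii). We obtain $Z_n\claw Y$, and hence $\bE[F(Z_n)]\to\bE[F(Y)]$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that {\bf (K)$_\eps$} holds and write $U=U_\eps$. Consider the finite measures
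\begin{align*}
\nu_n=\bE\big[\e^{-U(Z_n)};\ U(Z_n)<\infty,\ (U(Z_n),\theta_{U(Z_n)}Z_n)\in\cdot\,\big]
\end{align*}
on $[0,\infty)\times D$, and define $\nu$ from $Y$ in the same way. By {\bf (K)$_\eps$}, the integrals of $\e^{-\lambda a}f(x)$ converge for all $\lambda\ge0$ and $f\in C_b(D)$. So both marginals converge weakly and $\{\nu_n\}$ is tight. These functions identify the limit, and hence $\nu_n\to\nu$ weakly. Taking $f=1$, we also get $U(Z_n)\claw U(Y)$ in $[0,\infty]$.

Let $\phi(z)=(1-\eps/|z|)^+z$, with $\phi(0)=0$, and let $\phi$ act pointwise on paths and blocks, leaving lifetimes unchanged. Since $\phi$ vanishes on $\{|z|\le\eps\}$, we have $\phi x=S_{U(x)}\phi\theta_{U(x)}x$ if $U(x)<\infty$, and $\phi x=0$ otherwise. The map $(a,x)\mapsto S_a\phi x$ is continuous on $(0,\infty)\times D$, which carries $\nu$. Its value is within distance $\e^{-a}$ of the zero path. Truncating at large $a$, we deduce from $\nu_n\to\nu$ that
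\begin{align*}
(\phi B_n)\oplus(\phi Y)=\phi Z_n\claw\phi Y .
\end{align*}
By \eqref{eq:len} and Lemma \ref{fix}\,(ii), $\phi X_n\law(\phi B_n)^\infty\claw\phi Y$. Finally, $\|\phi x-x\|\le\eps$ for every $x$. Since $\eps$ can be taken arbitrarily small, $X_n\claw Y$.
\end{proof}

\subsection{Stopped pairs}

\begin{proof}[Proof of Theorem \ref{stopped}]
The second assertion follows from the first, Theorem \ref{tight} and Proposition \ref{cont}. A stopped pair generates $B_\tau^\infty$, which has the law of $X$ by \eqref{eq:regen}. By Proposition \ref{cont}, so does every element of $\cS(\vn,\vs)$.

Conversely, let an admissible pair $(\vn',\vs')$ generate $X'\law X$. For $l>0$ put $T=\eta'(l)$ and $B=[X';0,T]$. Let $\vm_l$ be $l^{-1}$ times the law of $B$, restricted to $\cE\setminus\{o\}$.

{\bf Step 1.} We show that $(\vm_l,0)\to(\vn',\vs')$ as $l\downarrow0$. Condition {\bf (V2)} reads $(1-\e^{-l\psi'(1)})/l\to\psi'(1)$, where $\psi'$ is the exponent of $\eta'$. For {\bf (V1)}, let $F$ vanish on $\{s\le2r\}$, where $2r<1$. Let $N$ be the number of points of size greater than $r$ in $[0,l]$. Let $\xi(l)$ be the contribution to $\eta'(l)$ of the drift and the other points.

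We have $\bP(N\ge2)=O(l^2)$. On $\{N=0\}$, $F(B)\ne0$ forces $\xi(l)>2r$. This has probability $o(l)$ because the jumps of $\xi$ are at most $r$; see \cite[Corollary 8.9]{S}. Finally, $\bP(N=1)/l\to\vn'(s>r)$. Given $N=1$, the large block $(w,\zeta)$ has law $\vn'(\cdot\,|s>r)$ and is independent of the others. The block $B$ then has lifetime $\zeta+\xi(l)$. Its path differs uniformly from $S_aw$, for some $a\le\xi(l)$, by at most the largest size of the other points in $[0,l]$. That size and $\xi(l)$ tend to $0$ in probability. By Lemma \ref{delay}, the conditional law of $B$ tends to $\vn'(\cdot\,|s>r)$. This proves {\bf (V1)}.

{\bf Step 2.} We show that $(\vm_l,0)$ is a stopped pair. The local time is a functional of the path $X$. Indeed, a.s.\ for all $t$,
\begin{align}
L(t)=\frac1\vs\int_0^t1_{\{X(u)=0\}}\d u\quad\text{if $\vs>0$},\qquad
L(t)=\lim_{k\to\infty}\frac{N_k(t)}{\vn(s>1/k)}\quad\text{if $\vs=0$}.
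\label{eq:L}
\end{align}
Here $N_k(t)$ counts the excursions of size greater than $1/k$ completed by time $t$, and the second formula is the strong law for the Poisson process. Applying \eqref{eq:L} to $X'$, we obtain a local time $\tilde L$, its inverse $\tilde\eta$, and a Poisson point process $\tilde p$ of excursions with characteristic measure $\vn$. The process pieced together from $\tilde p$ and $\vs$ is $X'$.

Put $\tau=\tilde L(T)$, with $\tau=\infty$ if $T=\infty$. Given $T<\infty$, the path $\theta_TX'$ is a copy of $X$ independent of $B$. In particular $X'(T)=0$, and the local time of $\theta_TX'$ is positive at all positive times. The functionals \eqref{eq:L} are additive at a zero of the path. It follows that $T=\tilde\eta(\tau)$, that $(\tau,\tilde p|_{[0,\tau]})$ is a function of $B$, and that the points of $\tilde p$ after $\tau$ are the excursions of $\theta_TX'$. Thus, on $\{\tau<\infty\}$ and given $(\tau,\tilde p|_{[0,\tau]})$, the points after $\tau$ are Poisson with characteristic measure $\vn$.

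Let $\cG_u$ be generated by $\tilde p|_{[0,u]}$ and the events $\{\tau\le v\}$, $v\le u$. Let $H$ be bounded and $\cG_u$-measurable, and let $K$ be a bounded function of the points after $u$. The preceding paragraph gives
\begin{align*}
\bE[HK;\tau\le u]=\bE[H;\tau\le u]\,\bE[K].
\end{align*}
On $\{\tau>u\}$, $H$ agrees with a bounded function $H_0$ of $\tilde p|_{[0,u]}$. Hence
\begin{align*}
\bE[HK;\tau>u]=\bE[H_0K]-\bE[H_0K;\tau\le u]=\bE[H;\tau>u]\,\bE[K].
\end{align*}
So $\tilde p$ is Poisson with respect to $(\cG_u)$, $\tau$ is a randomized stopping time, and $B=B_\tau$.
\end{proof}

\section{Proof of the homogenization theorems}\label{sec:prhom}

\subsection{Entrance from the origin}

By {\bf (F2)}, the process started at $2^ka_1$ first hits $\{0,2^{k+1}a_1,2^{k+1}a_2\}$ at these three points with probabilities $2/5$, $2/5$ and $1/5$, and symmetrically from $2^ka_2$. Let $u_k^i$ be the mass of $\{\tau_k<\infty,\ w(\tau_k)=2^ka_i\}$ under $\vn_+$, or under $\bP^0_x$ with $x\in G_+\cap\Delta_k$. The strong Markov property gives
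\begin{align}
u_{k+1}^1+u_{k+1}^2=\tfrac35(u_k^1+u_k^2),\qquad
u_{k+1}^1-u_{k+1}^2=\tfrac15(u_k^1-u_k^2).
\label{eq:rec}
\end{align}
Hence \eqref{eq:h} does not depend on $k$, and $\vn_\pm(\tau_k<\infty)=q^{-k}$. By scaling, $h(2x)=qh(x)$. A path from $\Delta_m\setminus\Delta_{m-1}$ meets an outer corner of $\Delta_m$ or of $\Delta_{m-1}$ before $0$. Therefore
\begin{align}
q^{m-1}\le h\le q^m\quad\text{on $\Delta_m\setminus\Delta_{m-1}$}.
\label{eq:hb}
\end{align}

For $x\in\widehat G$ define
\begin{align*}
N_x=\frac{\bP^0_x}{h(x)\wedge1}\quad(x\ne0_\pm),\qquad N_{0_\pm}=\vn_\pm,
\qquad\text{so that}\quad \vn_{\rho,j}=\int\mu_{\rho,j}(\d x)N_x .
\end{align*}
For $k\le0$ and $x\in\Delta_k$, including $x=0_\pm$, we have $N_x(\tau_k<\infty)=q^{-k}$. Points outside $\Delta_0$ have norm greater than $1/2$. So $N_x(\|w\|\ge1/2)\ge1$ for all $x$, and {\bf (N3)} forces $\mu_{\rho,j}$ to be finite.

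The next lemma is the gasket version of the familiar description of an excursion measure as a limit of $\bP^0_x/h(x)$; see \cite{R} for positive self-similar processes.

\begin{Lem}\label{kernel}
Let $F$ be as in {\bf (V1)}, or let $F=1-\e^{-\zeta}$. Then $x\mapsto N_x[F]$ is bounded and continuous on $\widehat G$.
\end{Lem}

\begin{proof}
Below, $C$ denotes constants independent of $x$ and $k$. By {\bf (F3)} and scaling, $\bP^0_y[\tau_i\wedge\zeta]\le C5^i$ for $y\in\Delta_i$. Let $x\in\Delta_m\setminus\Delta_{m-1}$ and $m\le k\le0$. Decomposing at $\tau_m,\ldots,\tau_{k-1}$ and using \eqref{eq:hb}, we get
\begin{align}
N_x[\tau_k\wedge\zeta]\le Cq^{1-m}5^m+C\sum_{i=m}^{k-1}q^{-i}5^{i+1}\le C3^k .
\label{eq:time}
\end{align}
The final bound also holds for $x=0_\pm$, because $\tau_i\downarrow0$ as $i\to-\infty$, $\vn_\pm$-a.e. Taking $k=0$, and noting that $N_x$ is a probability for $x\notin\Delta_0$, we obtain $\sup_xN_x[\zeta\wedge1]<\infty$. Moreover $N_x(\|w\|>2^k)\le q^{-k}$ for all $x$ and $k\le0$, since for $x\notin\Delta_k$ the total mass is at most $q^{-k}$. This proves boundedness.

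Let $y\to x\ne0_\pm$ and fix $k$ with $x\in\Delta_{k-1}$. By {\bf (F3)}, both $T_x$ and $\sup_{t\le T_x}|w(t)-x|$ tend to $0$ in $\bP_y$-probability. In particular $\bP_y(T_x<T_0\wedge\tau_k)\to1$. The strong Markov property at $T_x$ and the continuity of paths give $h(y)\to h(x)$ and $\bP^0_y\to\bP^0_x$ weakly on $\cE$.

It remains, by symmetry, to consider $x\to0_+$. On $\{\zeta<\infty\}$ the topology of $\cE$ is given by the metric
\begin{align*}
|\zeta-\zeta'|+\inf_I\big\{\|I-{\rm id}\|+\|S_1w-(S_1w')\circ I\|\big\},
\end{align*}
where $I$ runs over the increasing bijections of $[0,\infty)$. The functions $\chi_r$ of \eqref{eq:chi} are Lipschitz for this metric, and bounded Lipschitz functions determine weak convergence of the finite measures $\chi_rN_x$. So it suffices to treat a bounded Lipschitz $F$ such that $|F|\le C\zeta$ on $\{\|w\|\le r\}$ for some $r>0$.

Take $k\le0$ with $2^k\le r$, and $x\in G_+\cap\Delta_k$. On $\{\tau_k=\infty\}$ we have $|F|\le C\zeta$. On $\{\tau_k<\infty\}$, the distance between the excursions $w$ and $\theta_{\tau_k}w$ is at most $2\tau_k+2^k$. By the strong Markov property and \eqref{eq:time},
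\begin{align}
\Big|N_x[F]-\sum_{i=1}^2N_x\big(\tau_k<\infty,\,w(\tau_k)=2^ka_i\big)\,\bP^0_{2^ka_i}[F]\Big|
\le C(3^k+2^kq^{-k}).
\label{eq:approx}
\end{align}
The two weights have sum $q^{-k}$. If $x\in\Delta_m$ with $m\le k$, then by \eqref{eq:rec} they differ by at most $q^{-m}5^{m-k}=3^m5^{-k}$. So both equal $q^{-k}/2$ for $x=0_+$, and both tend to $q^{-k}/2$ as $x\to0_+$. Since $2/q=6/5>1$, the right side of \eqref{eq:approx} tends to $0$ as $k\to-\infty$. Hence $N_x[F]\to N_{0_+}[F]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
By Lemma \ref{kernel}, weak convergence of $\mu_n$ and convergence of $\vs_n$ imply {\bf (V1)} and {\bf (V2)}. Both sufficiency assertions therefore follow from Theorem \ref{joint}.

Suppose $X_n\claw X_\infty$. Multiplying by constants, assume that $\mu_n(\widehat G)+\vs_n=1$ for all $n\le\infty$. By Lemma \ref{kernel}, $\psi_n(1)$ is bounded. The function $|w(0)|$ is bounded on compact subsets of $\cE$, and $\vn_{\rho_n,j_n}(|w(0)|>R)=\mu_n(|x|>R)$ for $R\ge1$. So {\bf (T1)} shows that $\{\mu_n\}$ is tight.

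Let $(\mu_{\rho,j},\vs)$ be a subsequential limit of $(\mu_n,\vs_n)$. It has total mass one, and the corresponding pairs converge to $(\vn_{\rho,j},\vs)\ne0$. By Theorem \ref{tight}\,(iii), this pair is admissible. If {\bf (N2)} failed, we would have $\rho=0$ and thus $w(0)\ne0$ a.e., contradicting {\bf (N2)$'$}. So it is an excursion pair, and it generates the law of $X_\infty$. By Lemma \ref{piece}\,(iii) it is proportional to $(\vn_{\rho_\infty,j_\infty},\vs_\infty)$. Now $\vn_{\rho,j}$ determines $j$ through $w(0)$, and then determines $\rho$. In view of the normalization, $(\mu_{\rho,j},\vs)=(\mu_\infty,\vs_\infty)$. This proves the necessity in (ii).

If the triples converge, then the constants of (ii) satisfy $c_n\psi_n(1)\to\psi_\infty(1)$, while $\psi_n(1)\to\psi_\infty(1)$ by Theorem \ref{joint}. So $c_n\to1$, which proves the necessity in (i).
\end{proof}

\subsection{Scaling limits and the two conjectures}

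\begin{proof}[Proof of Theorem \ref{hom}]
By the scaling lemma \cite[Lemma 6.1]{Y}, the rescaled processes are attached to the pair $(q^n\vn_{\rho,j}\circ(\Psi^n)^{-1},3^{-n}\vs)$. Its triplet consists of $\rho$, the image of $q^nj$ under $x\mapsto2^{-n}x$, and $3^{-n}\vs$. Since $q^n(h(2^{-n}x)\wedge1)=h(x)\wedge q^n$, the corresponding measure on $\widehat G$ is \eqref{eq:mun}.

(i) We have $H_n\ge H_0>0$. So any constants $c_n$ for which $c_n\mu^{(n)}$ converges are bounded, and $c_n3^{-n}\vs\to0$. Apply Theorem \ref{ext}\,(ii).

(ii) By (i), it suffices to show that the probabilities $\mu^{(n)}/H_n$ concentrate at $\{0_+,0_-\}$ if and only if $H_{n+1}/H_n\to1$. For $k\ge1$ put $f_k=(h\wedge q^{-k})/(h\wedge1)$, with $f_k(0_\pm)=1$. Then $\mu^{(n)}[f_k]=H_{n-k}$. We have $f_k\le1$ everywhere, $f_k=1$ on $\{h\le q^{-k}\}$, and $f_k\le1/q$ on $\{h\ge q^{1-k}\}$. By \eqref{eq:hb}, concentration is thus equivalent to $H_{n-k}/H_n\to1$ for every $k$, as required.

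(iii) If $j[h]<\infty$, then $\mu^{(n)}\to\rho_+^*\delta_{0_+}+\rho_-^*\delta_{0_-}$ by dominated convergence. If $j[h]=\infty$, then $H_n\to\infty$. Apply Theorem \ref{ext}\,(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
For $x\in(G_+\cap\Delta_{k-1})\setminus\{0\}$, the strong Markov property gives
\begin{align}
\vn_+(T_x<\tau_k<\infty)=\vn_+(T_x<\tau_k)\,q^{-k}h(x).
\label{eq:sh}
\end{align}
The left side is at most $q^{-k}$. Letting $k\to\infty$, we obtain $\sigma(x)h(x)\le1$.

We have $h(a_1)=1$. Under $\vn_+$, the position at $\tau_0$ is $a_1$ or $a_2$, each with mass $1/2$, by the proof of Lemma \ref{kernel}. From $a_2$, the walk of mesh one steps to $0$ with probability $1/4$. Hence
\begin{align}
\sigma(a_1)\le\tfrac12+\tfrac12\cdot\tfrac34=\tfrac78 .
\label{eq:78}
\end{align}

Let $x_n=2^{-n}a_1$. By scaling, $\sigma(x_n)h(x_n)=\sigma(a_1)$. So \eqref{eq:sh} gives $\vn_+(T_{x_n}<\tau_0<\infty)\le7/8$ for all $n\ge1$. If $T_{x_n}\to0$ held $\vn_+$-a.e., this mass would tend to $\vn_+(\tau_0<\infty)=1$. The first conjecture is therefore false.

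For the second, take $\rho=(0,1)$, $j=\delta_{a_1}$ and $\vs=0$. By Theorem \ref{hom}\,(iii), the limit has $\rho^*=(1,1)$; it is the Brownian motion itself. The conjectured constants are $(1/\sigma(a_1),1)$, and $1/\sigma(a_1)\ge8/7$ by \eqref{eq:78}. The two excursion pairs are not proportional, so by Lemma \ref{piece}\,(iii) they generate different laws.
\end{proof}

\end{document}
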